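\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\maxload}{\mathrm{MaxLoad}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\def\P{{\mathbb P}}

\begin{document}
\title{Balanced allocation of random matrices via choice and thinning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a non-commutative form of the balls-and-bins model. A ball is a random unit vector in $\R^n$ with an arbitrary isotropic law, and every direction is a bin. After the balls $v_1,\dots,v_m$ have been placed, the \emph{maximum load} is the amount by which the largest eigenvalue of $\sum_k v_kv_k^{\mathsf T}$ exceeds the average eigenvalue $t=m/n$. The classical model is the case of a uniformly random standard basis vector.

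We show that the power of two choices holds in this generality. An overseer who selects on-line one of $d$ offered vectors can keep the maximum load below $\frac{\log\log n}{\log d}+O(\sqrt t)$, without knowing the law. For $m=O(n)$ this is the bound of Azar, Broder, Karlin and Upfal, with the same leading constant. We also treat matrices of higher rank. For two-thinning, the optimal maximum load in the worst case is of order $\sqrt t$ plus the all-time maximum load found for balls and bins by Feldheim, Gurel-Gurevich and Li. In contrast with the classical model, it is no smaller at a single prescribed time. Both results are of optimal order for $n\le m\le n^2$. For larger $m$, polynomial in $n$, two-thinning keeps the entire spectrum within $O(\sqrt{n\log n})$ of the average.

The main tool is a rejection rule which, at the cost of discarding a small fraction of the samples, removes the dimension from the matrix Chernoff bound.
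\end{abstract}

\section{Introduction}

In the \emph{$d$-choice} model, each of $m$ balls is offered $d$ independent uniform bins out of $n$, and an overseer selects one of them. In the more restrictive \emph{two-thinning} model, the overseer sees one \emph{primary} offer, and either accepts it or takes an unseen \emph{secondary} offer in its place. If bin $i$ is identified with the matrix $e_ie_i^{\mathsf T}$, then the numbers of balls in the bins are the eigenvalues of the sum of the selected matrices. In this paper the offers are drawn from an arbitrary law on positive semidefinite matrices. They need not commute, so there is no fixed set of bins to keep track of.

\subsection{Main results}

For $1\le r\le n$, let $\cP_{n,r}$ be the set of laws of real symmetric $n\times n$ matrices $X$ such that
\[
0\preceq X\preceq I\ \text{ and }\ \tr X\le r\ \text{ almost surely},\qquad \E X\preceq \frac rn I .
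\]
The principal examples have $r=1$ and $X=vv^{\mathsf T}$, where $v$ is a unit vector with $\E vv^{\mathsf T}=I/n$. We call these \emph{isotropic laws of unit vectors}. Given a strategy $f$, let $A_k$ be the sum of the matrices selected in the first $k$ rounds. Following the notation of \cite{FGL}, the \emph{single-time} and \emph{all-time} maximum loads are
\[
\maxload^f(k)=\lmax(A_k)-\frac{kr}{n},\qquad \maxload^f([m])=\max_{k\le m}\maxload^f(k).
\]
We write $t=mr/n$ and assume $t\ge1$. Logarithms are natural, $C$ and $c$ denote positive absolute constants, and $n$ is sufficiently large.

\begin{thm}\label{thm:choice}
For every $d\ge2$ there is an explicit $d$-choice strategy $f$, depending only on $d,m,n,r$, such that for every law in $\cP_{n,r}$, with probability at least $1-1/n$,
\[
\maxload^f([m])\le\frac{\log\log n}{\log d}+C\Big(\sqrt{t\log (2r)}+\log (2r)\Big).
\]
Conversely, for fixed $d$ and $n\le m\le n^2$, there is an isotropic law of unit vectors under which every $d$-choice strategy has $\maxload^f([m])=\Omega(\log\log n+\sqrt t)$ with high probability.
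\end{thm}

For $r=1$ and $m=n$ the upper bound is $\frac{\log\log n}{\log d}+O(1)$. By \cite{ABKU} this cannot be improved even for balls and bins, which are therefore the worst case up to an additive constant. The factor $\sqrt{\log r}$ is also needed in general (Remark~\ref{rmk:rank}).

To state the result for thinning, set $t_*=\log^2n/(\log\log n)^3$ and
\[
\Gamma=\Gamma(t,n)=
\begin{cases}
\sqrt{\log n\,/\log\big(e\sqrt{\log n}/t\big)} & 1\le t\le\sqrt{\log n},\\
(t\log n)^{1/3} & \sqrt{\log n}\le t\le t_*,\\
\log n/\log\log n & t\ge t_*.
\end{cases}
\]
For balls and bins with $m\le n^{O(1)}$, the optimal all-time maximum load under two-thinning is $\Theta(\Gamma)$ \cite[Theorem 2]{FGL}.

\begin{thm}\label{thm:thin}
Let $r=1$ and $n\le m\le n^2$. There is an explicit two-thinning strategy $f$, depending only on $m,n$, such that for every law in $\cP_{n,1}$, with probability at least $1-1/n$,
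\[
\maxload^f([m])\le C\big(\Gamma+\sqrt t\big).
\]
Conversely, there is an isotropic law of unit vectors under which every two-thinning strategy has $\maxload^f(m)\ge c(\Gamma+\sqrt t)$ with high probability.
\end{thm}

The lower bound concerns the single time $m$. For balls and bins, the single-time maximum load can be reduced to $(\log n)^{1/2+o(1)}$ for all large $m$ \cite[Theorem 1]{FGL}. This reduction fails for general laws already at $t=\log n$, where $\sqrt t=(\log n)^{1/2}$ but $\Gamma=(\log n)^{2/3}$.

The last result describes the long-term behavior, and controls both ends of the spectrum.

\begin{thm}\label{thm:long}
Let $r=1$ and $m\ge n$. For every law in $\cP_{n,1}$ there is an explicit two-thinning strategy, depending on the law only through $\E X$, such that with probability at least $1-1/n$,
\[
\max_{k\le m}\|A_k-k\,\E X\|\le C\min\Big\{\sqrt t+\log^2n,\ \sqrt{n\log m}+\log m\Big\}.
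\]
Conversely, if $v$ is uniform on the sphere and $d$ is fixed, then every $d$-choice strategy has $\maxload^f(m)=\Omega(\sqrt{\min\{t,n\}})$ with high probability.
\end{thm}

Thus, for any isotropic law of unit vectors and $m\ge n\log^4n$, a thinned sample of size $m$ reproduces the covariance with relative error $O(\sqrt{n/m})$. This is the rate of a Gaussian sample. Without thinning, the worst-case error is of order $\sqrt{n\log n/m}$.

\subsection{Discussion}

Azar, Broder, Karlin and Upfal \cite{ABKU} determined the maximum load in the $d$-choice model for $m=n$. Berenbrink, Czumaj, Steger and V\"ocking \cite{BCSV} showed that the same bound holds for all $m$. Thinning was introduced in \cite{DFGR} as a way of improving a random sample, and was analyzed for balls and bins in \cite{FG,LS,FGL}. One aim of this line of work, stated in \cite{FGL}, is to understand how robust the reduction of the load is. The existing proofs rely on the fact that a ball either enters a heavy bin or leaves it untouched. A random vector, on the other hand, may overlap with every eigenvector of $A_k$, and adding it rotates them.

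The closest extensions known to us keep a fixed system of coordinates. Bansal, Prabhu, Singla and Sundaram \cite{BPSS} obtain an $O(\log\log n)$-competitive algorithm when the pair of offered bins is a random edge of an arbitrary graph. Altschuler and Tikhomirov \cite{AT} show that the on-line discrepancy of $n$ uniformly random binary vectors with $r$ non-zero entries is $\Theta(\sqrt r+\log\log n)$. On-line signing of matrices from particular random ensembles is studied in \cite{KW,KL}.

When there is no choice, the matrix Chernoff bound \cite{Rud,AW,Tro12} says that balls and bins are essentially the worst law. Its logarithmic loss is removed by the barrier method of Batson, Spielman and Srivastava \cite{BSS}, and by the solution of the Kadison--Singer problem \cite{MSS}. The latter now has an algorithmic proof \cite{EJ}, and a higher-rank version with a factor $\sqrt{\log(2r)}$ \cite{Kat}. These methods have access to the whole family of matrices. Their randomized variants \cite{LeeSun,CD} sample from a state-dependent law, which in general cannot be simulated with a bounded number of offers. Srivastava and Vershynin \cite{SV} keep every sample, but assume tail bounds that exclude balls and bins. We are not aware of an earlier improvement of the matrix Chernoff bound for arbitrary laws with a bounded number of offers per round. Table~\ref{tab} compares the models.

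\begin{table}[h]
\centering\small
\def\arraystretch{1.7}
\begin{tabular}{||l|l|c|c|c|c||}
\hline
 & & $t=1$ & $t=\log n$ & $\log^2n\le t\le n$ & $n\le t\le n^{O(1)}$\\
\hline\hline
No choice & both & $\frac{\log n}{\log\log n}$ & $\log n$ & $\sqrt{t\log n}$ & $\sqrt{t\log n}$\\
\hline
Two-thinning & bins & $\sqrt{\frac{\log n}{\log\log n}}$ & $(\log n)^{2/3}$ & $\frac{\log n}{\log\log n}$ & $\frac{\log n}{\log\log n}$\\
 & matrices & $\sqrt{\frac{\log n}{\log\log n}}$ & $(\log n)^{2/3}$ & $\sqrt t$ & $\sqrt n$ to $\sqrt{n\log n}$\\
\hline
Two-choice & bins & $\log\log n$ & $\log\log n$ & $\log\log n$ & $\log\log n$\\
 & matrices & $\log\log n$ & $\sqrt{\log n}$ & $\sqrt t$ & $\sqrt n$ to $\sqrt{n\log n}$\\
\hline
\end{tabular}
\caption{The order of the optimal all-time maximum load. The two rows marked ``matrices'' give the worst case over $\cP_{n,1}$ and are new.}
\label{tab}
\end{table}

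We leave two points unresolved. We do not know whether the factor $\sqrt{\log n}$ in the last column is needed, and we do not claim that the term $\log^2n$ in Theorem~\ref{thm:long} is optimal.

\subsection{Upper bound strategies and lower bound arguments}

\textbf{The filter.} We use the potential $\Psi_\theta(H)=-\log\det(I-e^{\theta H})$ of a negative definite matrix $H$. Far from zero it behaves like the trace exponential of the matrix Chernoff bound, and near zero it is a barrier, in the spirit of \cite{BSS}. It is the logarithm of the partition function of an ideal Bose gas, and has been used for semidefinite optimization in \cite{MLW}. Adding a sample multiplies $e^{\Psi_\theta}$ by at most $1/(1-b)$, where $b$ is a linear function of the sample. We let the sample pass with probability $1-b$, which cancels the singularity exactly. The outcome is the matrix Chernoff bound with $n$ replaced by $n/N$, where the parameter $N$ governs the fraction of discarded samples.

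\textbf{Choice.} We arrange filters in a cascade, and use a filter only if all $d$ offers fail the preceding ones. This takes the place of the layered induction of \cite{ABKU}. To obtain the leading constant, the $j$-th filter must raise the failure probability to the power $d$ while adding only $1+O(10^{-j})$ to the largest eigenvalue. We achieve this by filtering the cross terms in the \emph{square} of the accumulated matrix.

\textbf{Thinning.} A secondary offer cannot be refused, and may cross the barrier. We therefore combine $\Psi_\theta$ with a trace exponential, by infimal convolution. This gives one strategy for all three regimes of $\Gamma$. For Theorem~\ref{thm:long} we use linear feedback, an idea from the self-balancing walk \cite{ALS} that was applied to thinning in \cite{EJJ}. We analyze it with Tropp's Gaussian comparison method \cite{Tro26} and the intrinsic freeness inequality of \cite{BBvH}. That inequality was first used for matrix discrepancy in \cite{BJM}.

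\textbf{Lower bounds.} The term $\sqrt t$ comes from concentration on the sphere. For the term $\Gamma$ we use the dichotomy of \cite{FG,FGL} between too few and too many rejections. The new element is a law under which the damage done by secondary offers cannot be repaired later.

\subsection{Outline}

Section~\ref{sec:strat} defines the strategies, and Section~\ref{sec:prelim} contains the matrix inequalities and the analysis of a single filter. The upper bounds of Theorems~\ref{thm:choice} and~\ref{thm:thin} are proved in Sections~\ref{sec:choice} and~\ref{sec:thin}. All lower bounds are proved in Section~\ref{sec:lower}. Section~\ref{sec:long} proves the upper bound of Theorem~\ref{thm:long}.

\section{Strategies for controlling the largest eigenvalue}\label{sec:strat}

\subsection{Choice and thinning strategies}

Let $\mu\in\cP_{n,r}$ and write $\kappa=r/n$, so that $t=m\kappa$. In each round, $d$ independent samples from $\mu$ are offered. A \emph{$d$-choice strategy} selects one of them, as a function of the samples offered so far and of independent randomness. A \emph{two-thinning strategy} is a two-choice strategy whose decision does not depend on the second sample of the current round.

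For $\theta>0$ and a symmetric matrix $H\prec0$, define
\[
\Psi_\theta(H)=-\log\det(I-e^{\theta H}),\qquad Q_\theta(H)=(e^{-\theta H}-I)^{-1},\qquad c_\theta=\frac{e^\theta-1}{\theta}.
\]
The function $\Psi_\theta$ is positive and strictly convex, and its gradient is $\theta Q_\theta$. We have $1\le c_\theta\le e^\theta$, and $c_\theta\le1+\theta$ if $\theta\le1$.

\subsection{The basic strategies}\label{sec:basic}

A filter stores a matrix $B$, initially zero, and tests samples. The strategy that uses the filter decides which of the passing samples are added to $B$.

\textbf{The $(\theta,N)$-filter.} Let $u>\lmax(B)$ be the unique number with $\tr Q_\theta(B-uI)=N$. A sample $X$ passes with probability $(1-b(X))_+$, where
\[
b(X)=(e^\theta-1)\tr\big(Q_\theta(B-uI)X\big).
\]

\textbf{The $(\delta,p)$-sparse filter.} Besides $B$, this filter maintains an \emph{inner} filter with parameters $\theta=\frac12\log\frac1p$ and $N=np^3$. A sample $X$ passes if $\tr(BXB)\le\delta$ and the matrix $Y=BXB/\delta$ passes the inner filter. Whenever $X$ is added to $B$, this matrix $Y$, computed before the update, is added to the inner filter.

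\textbf{The $(\theta,\gamma)$-barrier strategy.} This is a two-thinning strategy for $r=1$. Set
\begin{equation}\label{eq:Nalpha}
N=\frac{ne^{-\gamma}}{2(e^\theta-1)},\qquad \alpha=\frac{\gamma}{\theta N}=\frac{2\gamma e^\gamma c_\theta}{n},
\end{equation}
and define
\begin{equation}\label{eq:Phi}
\Phi(A)=\min_{H\prec0}\Big\{\alpha\Psi_\theta(H)+\log\tr e^{\gamma(A-H)}\Big\}.
\end{equation}
The expression in braces is strictly convex, and tends to infinity as $\lmax(H)\to0$ or $\|H\|\to\infty$. Hence it has a unique minimizer. Let $H$ be the minimizer for the current sum $A$, and put $b(X)=(e^\theta-1)\tr(Q_\theta(H)X)$. The primary offer $X$ is accepted with probability $1-b(X)$ if $b(X)\le\frac12$, and is rejected otherwise.

\textbf{The $L$-feedback strategy.} Let $\varphi(x)$ be the point of $[-\frac12,\frac12]$ nearest to $x$, let $\ip AB=\tr(AB)$, and set $G_k=A_k-k\,\E X$. In round $k$, the primary offer $X$ is rejected with probability
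\[
\tfrac12+\varphi\big(\ip{G_{k-1}}{X-\E X}/L\big).
\]

\subsection{The cascade strategy}\label{sec:cascade}

This $d$-choice strategy consists of filters arranged in levels. Set
\[
\theta_*=\tfrac14\min\Big\{1,\sqrt{\log(2r)/t}\Big\},\qquad p_{-1}=2\theta_*.
\]
Level $-1$ is a $(\theta_*,n/r)$-filter. If $rt>n^{1/100}$, it is the only level.

Otherwise, put $\eta=(100rt)^{-2}$, and let $J$ be the least $j\ge0$ with $\eta^{d^j+j+2}\le n^{-1/4}$. For large $n$ we have
\begin{equation}\label{eq:J}
1\le J\le\Big\lceil\frac{\log\log n}{\log d}\Big\rceil .
\end{equation}
Define
\[
p_j=\eta^{d^j+j+2}\quad(0\le j<J),\qquad p_J=n^{-1/4},\qquad \delta_j=100^{-j},\qquad M_j=\frac{n\delta_jp_j}{4r^2}.
\]
Level $0$ is a $(1,np_0/(2r))$-filter. For $1\le j\le J$, level $j$ is a $(\delta_j,p_j)$-sparse filter.

In each round, every offer is tested at every level, with independent randomness. We find the lowest level at which some offer passes. The first offer that passes there is selected, and is added to that level only. If no offer passes at any level, the first offer is selected and added to a \emph{remainder} matrix $R$, initially zero.

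The cascade \emph{halts} if, at the end of a round, some level $j\ge1$ has $\|B\|>2$ or has received more than $M_j$ samples. From then on the filters and $R$ are not updated, and the first offer is always selected. We shall see that halting is unlikely.

\section{Preliminaries}\label{sec:prelim}

\subsection{Trace inequalities}

Araki's inequality \cite{Ara} states that $\tr(P^{1/2}SP^{1/2})^{sq}\le\tr(P^{s/2}S^sP^{s/2})^q$ for positive definite $P,S$, $s\ge1$ and $q>0$. Take $P=e^{H/s}$ and $S=e^{K/s}$, and let $s\to\infty$. By the Lie product formula,
\begin{equation}\label{eq:GT}
\tr e^{q(H+K)}\le\tr\big(e^{H/2}e^Ke^{H/2}\big)^q
\end{equation}
for all symmetric $H,K$. The case $q=1$ is the Golden--Thompson inequality. By convexity we also have
\begin{equation}\label{eq:chord}
e^{\theta X}\preceq I+(e^\theta-1)X\qquad\text{for }0\preceq X\preceq I.
\end{equation}

\begin{lem}\label{lem:step}
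Let $H\prec0$ and $0\preceq X\preceq I$. If $b=(e^\theta-1)\tr(Q_\theta(H)X)<1$, then $H+X\prec0$ and
\[
\Psi_\theta(H+X)\le\Psi_\theta(H)-\log(1-b).
\]
\end{lem}

\begin{proof}
Write $W=e^{\theta H}$, $Q=Q_\theta(H)$, $M=W^{1/2}e^{\theta X}W^{1/2}$ and $Y=(e^\theta-1)Q^{1/2}XQ^{1/2}$. Since $W^{1/2}=(I-W)^{1/2}Q^{1/2}$, inequality \eqref{eq:chord} gives
\[
I-M\succeq(I-W)^{1/2}(I-Y)(I-W)^{1/2}.
\]
The matrix $Y$ is positive semidefinite with trace $b<1$. Hence $M\prec I$ and $\det(I-M)\ge(1-b)\det(I-W)$. By \eqref{eq:GT},
\[
\sum_{q=1}^\infty\frac{\tr e^{q\theta(H+X)}}q\le\sum_{q=1}^\infty\frac{\tr M^q}q=-\log\det(I-M)\le\Psi_\theta(H)-\log(1-b).
\]
Convergence of the first series forces $H+X\prec0$, and its sum is then $\Psi_\theta(H+X)$.
\end{proof}

We record one value of the potential. For any $N>0$,
\begin{equation}\label{eq:init}
e^{\theta u}=1+n/N\quad\Longrightarrow\quad\Psi_\theta(-uI)=n\log(1+N/n)\le N.
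\end{equation}

\subsection{Concentration bounds for a filter}

We shall repeatedly use Ville's inequality: a non-negative supermartingale started at $1$ ever reaches $x$ with probability at most $1/x$. The following lemma is the basis of Theorem~\ref{thm:choice}.

\begin{lem}\label{lem:filter}
Consider a $(\theta,N)$-filter with $N\ge1$, and let $B_k$ be its content after $k$ rounds. Let $w,\kappa'>0$. For each $k$, let $\nu_k$ be a law on $\{0\preceq X\preceq I\}$, determined by the first $k-1$ rounds, whose mean is at most $\kappa'I$.
\begin{enumerate}
\item A fresh sample from $\nu_k$ fails the test in round $k$ with conditional probability at most $N(e^\theta-1)\kappa'$.
\item Suppose that at most one matrix is added in round $k$, and that the conditional probability of adding a matrix from any set $S$ is at most $w\int_S(1-b)_+\,d\nu_k$. Then, with probability at least $1-n^{-2}$,
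\[
\lmax(B_k)\le\frac{3\log(1+n/N)+1}{\theta}+kw\kappa'c_\theta\qquad\text{for all }k.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Since $\tr Q_\theta(B-uI)=N$, we have $\int b\,d\nu_k\le N(e^\theta-1)\kappa'$. This proves the first claim.

For the second, define
\[
F(B)=\min_{u>\lmax(B)}\big\{\theta Nu+\Psi_\theta(B-uI)\big\}.
\]
The derivative in $u$ is $\theta N-\theta\tr Q_\theta(B-uI)$, so the minimizer is the value of $u$ used by the filter. Clearly $F(B)\ge\theta N\lmax(B)$, and \eqref{eq:init} gives $F(0)\le N\log(1+n/N)+N$. Keeping $u$ fixed and applying Lemma~\ref{lem:step}, we get $e^{F(B+X)-F(B)}\le1/(1-b(X))$ whenever $b(X)<1$. Therefore, given the past,
\[
\E\,e^{F(B_k)-F(B_{k-1})}\le1+w\int_{\{b<1\}}(1-b)\Big(\frac1{1-b}-1\Big)d\nu_k\le1+wN(e^\theta-1)\kappa'.
\]
By Ville's inequality, with probability at least $1-n^{-2}$,
\[
F(B_k)\le F(0)+2\log n+kwN(e^\theta-1)\kappa'\qquad\text{for all }k.
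\]
Divide by $\theta N$, and use $\log n\le N\log(1+n/N)$, which holds for $N\ge1$.
\end{proof}

For the remainder matrix we use the usual matrix Chernoff bound. Suppose that $R_m$ is a sum of $m$ adapted matrices between $0$ and $I$, whose conditional means are at most $\kappa'I$. By \eqref{eq:GT} and \eqref{eq:chord}, $\E\tr e^{\theta R_m}\le n\exp(m\kappa'(e^\theta-1))$. Hence, for each $\theta>0$, with probability at least $1-n^{-2}$,
\begin{equation}\label{eq:chernoff}
\lmax(R_m)\le\frac{3\log n+m\kappa'(e^\theta-1)}{\theta}.
\end{equation}

\subsection{Gaussian comparison}

This subsection is needed only in Section~\ref{sec:long}. We regard the symmetric matrices as a Euclidean space with inner product $\ip\cdot\cdot$ and norm $\|\cdot\|_F$. Covariances are operators on this space, and $\Id$ is the identity operator. The next lemma is a simple form of Tropp's comparison method \cite{Tro26}, and we include its proof.

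\begin{lem}\label{lem:compare}
Let $\xi_1,\dots,\xi_k$ be symmetric matrix martingale differences with $\|\xi_j\|\le\sqrt2$. Suppose that the conditional covariance of $\xi_j$ is at most a deterministic operator $K_j$. If $W$ is centered Gaussian with covariance $2\sum_jK_j$, then $\E\tr e^{\sum_j\xi_j}\le\E\tr e^W$.
\end{lem}

\begin{proof}
Stahl's theorem \cite{Sta} states that for symmetric $A,\xi$ there is a positive measure $\nu$ on $[\lambda_{\min}(\xi),\lmax(\xi)]$ with $\tr e^{A+s\xi}=\int e^{sx}d\nu(x)$ for all real $s$. In particular, the second derivative $q_A(\xi)=\int x^2d\nu$ at $s=0$ is a non-negative quadratic form in $\xi$.

Let $W_j$ be independent centered Gaussian matrices with covariances $2K_j$. We have $e^x\le1+x+x^2$ for $|x|\le\sqrt2$, and $\cosh x\ge1+x^2/2$ for all $x$. Thus, for fixed $A$ and given $\xi_1,\dots,\xi_{j-1}$,
\[
\E\tr e^{A+\xi_j}\le\tr e^A+\E q_A(\xi_j)\le\tr e^A+\tfrac12\E q_A(W_j)\le\E\tr e^{A+W_j},
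\]
where the last step uses the symmetry of $W_j$. Now replace $\xi_k,\xi_{k-1},\dots,\xi_1$ by $W_k,W_{k-1},\dots,W_1$, in this order.
\end{proof}

We also use the following consequence of \cite[Theorem 1.2]{BBvH}. If $W$ is a centered Gaussian symmetric $n\times n$ matrix whose covariance is at most $v^2\,\Id$, then
\begin{equation}\label{eq:BBvH}
\E\|W\|\le C\big(\|\E W^2\|^{1/2}+v\log^{3/2}n\big).
\end{equation}

\section{Maximum load with $d$ choices: upper bound}\label{sec:choice}

We analyze the cascade strategy of Section~\ref{sec:cascade}. Write $B_k^{(j)}$ for the content of level $j$ after $k$ rounds, and set
\[
D=\sqrt{t\log(2r)}+\log(2r).
\]
We shall use that $t\theta_*$, $\log(2r)/\theta_*$ and $\log(2rt)$ are all at most $CD$.

\begin{lem}\label{lem:fail}
In every round before the cascade halts, a given offer fails level $j$ with conditional probability at most $p_j$.
\end{lem}

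\begin{proof}
By Lemma~\ref{lem:filter}, the failure probability is at most $e^{\theta_*}-1\le p_{-1}$ at level $-1$, and at most $(e-1)p_0/2\le p_0$ at level $0$. Note that $N\ge1$ at both levels, and in all the inner filters.

Let $1\le j\le J$. The definitions give
\begin{equation}\label{eq:params}
p_{j-1}^d\le\eta^jp_j,\qquad \eta^{j/2}\le\frac{\delta_j}{rt},\qquad p_j\le p_{j-1}\le\eta^j\le\frac{\delta_j}{100r^2t^2}.
\end{equation}
Before halting, $\tr B^2\le2\tr B\le2rM_j$. By Markov's inequality,
\[
\P\big(\tr(BXB)>\delta_j\big)\le\frac{\kappa\tr B^2}{\delta_j}\le\frac{p_j}2 .
\]
Let $\nu_k$ be the law of the matrix that equals $BXB/\delta_j$ if $\tr(BXB)\le\delta_j$, and zero otherwise. It is supported on $\{0\preceq Y\preceq I\}$, and its mean is at most $(4\kappa/\delta_j)I$. By Lemma~\ref{lem:filter} and \eqref{eq:params}, the offer fails in the inner filter with probability at most
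\[
np_j^3\cdot p_j^{-1/2}\cdot\frac{4\kappa}{\delta_j}=\frac{4rp_j^{5/2}}{\delta_j}\le\frac{p_j}2.\qedhere
\]
\end{proof}

Given the past, the $d$ offers, together with their test results, are independent. An offer is added to level $-1$ only if it passes there and all earlier offers of the round fail there. It is added to level $j\ge0$ only if it passes there and the other $d-1$ offers fail level $j-1$. Consequently, the hypothesis in part 2 of Lemma~\ref{lem:filter} holds with
\begin{equation}\label{eq:weights}
w_{-1}=\frac1{1-p_{-1}}\le1+4\theta_*,\qquad w_j=d\,p_{j-1}^{d-1}\quad(j\ge0).
\end{equation}
For $j\ge1$ this refers to the inner filter, with $\kappa'=4\kappa/\delta_j$. After halting nothing is added, and the hypothesis holds trivially.

\begin{lem}\label{lem:sparse}
Let $1\le j\le J$. With probability at least $1-2n^{-2}$, level $j$ receives at most $M_j$ samples in $m$ rounds, and $\|B_m^{(j)}\|\le1+10^{1-j}$.
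\end{lem}

\begin{proof}
In each round, level $j$ receives a sample with conditional probability at most $p_{j-1}^d$. By \eqref{eq:params}, $mp_{j-1}^d\le M_j/25$ and $M_j\ge np_j^2\ge\sqrt n$. The scalar Chernoff bound shows that more than $M_j$ samples are received with probability at most
\[
\exp\big((e-1)M_j/25-M_j\big)\le n^{-2}.
\]

Next we consider the inner filter, for which $e^\theta=p_j^{-1/2}$. Since $p_{j-1}\le1/4$, we have $w_j\le2p_{j-1}^{d/2}\le2\eta^{j/2}p_j^{1/2}$. Thus
\[
mw_j\cdot\frac{4\kappa}{\delta_j}\cdot e^\theta\le\frac{8t\eta^{j/2}}{\delta_j}\le8 .
\]
By Lemma~\ref{lem:filter}, with probability at least $1-n^{-2}$, the content of the inner filter after $m$ rounds has norm at most
\[
\frac{3\log(1+p_j^{-3})+9}{\frac12\log(1/p_j)}\le25,
\]
where we used $p_j\le10^{-4}$.

Suppose that this bound holds. Let $X_1,\dots,X_s$ be the samples added to level $j$, and let $S_i=X_1+\dots+X_i$. The bound says that $\sum_iS_{i-1}X_iS_{i-1}\preceq25\delta_jI$. Moreover,
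\[
S_s^2=\sum_{i=1}^s\big(X_i^2+X_iS_{i-1}+S_{i-1}X_i\big).
\]
Let $x$ be a unit eigenvector of $S_s=B_m^{(j)}$ for its largest eigenvalue $\lambda$. Using $X_i^2\preceq X_i$ and the Cauchy--Schwarz inequality, we obtain
\[
\lambda^2\le\lambda+2\sum_{i=1}^s\big\langle X_i^{1/2}x,\;X_i^{1/2}S_{i-1}x\big\rangle\le\lambda+2\sqrt\lambda\,\sqrt{25\delta_j}.
\]
If $\lambda\ge1$, this gives $\lambda\le1+10\sqrt{\delta_j}=1+10^{1-j}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:choice}]
We have $w_{-1}c_{\theta_*}\le1+6\theta_*$. By Lemma~\ref{lem:filter}, with probability at least $1-n^{-2}$, for all $k\le m$,
\begin{equation}\label{eq:first}
\lmax(B_k^{(-1)})\le k\kappa+6t\theta_*+\frac{3\log(1+r)+1}{\theta_*}\le k\kappa+CD.
\end{equation}
The first offer is added to the remainder only if the other offers fail the last level. Hence the increments of $R$ have conditional mean at most $p\kappa I$, where $p$ is the value of $p_j$ at the last level.

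\textbf{Case 1: $rt>n^{1/100}$.} Here the cascade never halts, and $\log n\le CD$. Inequality \eqref{eq:chernoff} with $\theta=1$ gives $\lmax(R_m)\le3\log n+4t\theta_*\le CD$ with probability at least $1-n^{-2}$. Together with \eqref{eq:first}, this proves the bound.

\textbf{Case 2: $rt\le n^{1/100}$.} Since $p_{-1}\le1/2$, we have $w_0\le2p_{-1}=4\theta_*$. By Lemma~\ref{lem:filter}, with probability at least $1-n^{-2}$,
\[
\lmax(B_m^{(0)})\le3\log(1+2r/p_0)+1+4(e-1)t\theta_*\le CD .
\]
For the remainder, $mp_J\kappa=tn^{-1/4}\le n^{-1/5}$. Inequality \eqref{eq:chernoff} with $\theta=\frac15\log n$ gives $\lmax(R_m)\le16$ with probability at least $1-n^{-2}$.

These two estimates, inequality \eqref{eq:first}, and the conclusions of Lemma~\ref{lem:sparse} for all $j$ hold together with probability at least $1-(2J+3)n^{-2}\ge1-1/n$. The contents of the levels only increase, so on this event the cascade does not halt. Hence $A_k=\sum_{j=-1}^JB_k^{(j)}+R_k$, and for all $k\le m$,
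\[
\lmax(A_k)\le k\kappa+CD+\sum_{j=1}^J(1+10^{1-j})+16 .
\]
The theorem now follows from \eqref{eq:J}.
\end{proof}

\section{Maximum load with two-thinning: upper bound}\label{sec:thin}

In this section $r=1$. We first estimate the maximum load of the barrier strategy, and then choose its parameters.

\begin{prop}\label{prop:barrier}
Let $\theta>0$ and $\gamma\ge1$, and suppose that $\alpha\le1$ in \eqref{eq:Nalpha}. With probability at least $1-1/n$, the $(\theta,\gamma)$-barrier strategy $f$ satisfies
\begin{equation}\label{eq:barrier}
\maxload^f([m])\le\frac{1+\log\big(1+2(e^\theta-1)e^\gamma\big)}{\theta}+\frac{2\log n}{\gamma}+t\big(c_\theta-1+2c_\theta e^{-\gamma}\big).
\end{equation}
\end{prop}

\begin{proof}
Since $\Psi_\theta\ge0$ and $A-H\succeq A$, the potential \eqref{eq:Phi} satisfies $\Phi(A)\ge\gamma\lmax(A)$. Taking $H=-uI$ as in \eqref{eq:init}, we get
\begin{equation}\label{eq:Phi0}
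\Phi(0)\le\frac\gamma\theta\big(1+\log(1+n/N)\big)+\log n .
\end{equation}

Condition on the past. Let $A$ be the current sum, let $H$ be its minimizer, and put
\[
\rho=\frac{e^{\gamma(A-H)}}{\tr e^{\gamma(A-H)}},\qquad a=a(X)=\tr(\rho X).
\]
The gradient of the expression in \eqref{eq:Phi} vanishes at $H$. Thus $\alpha\theta Q_\theta(H)=\gamma\rho$, that is, $Q_\theta(H)=N\rho$. It follows that
\[
b=\tfrac12ne^{-\gamma}a,\qquad \alpha b=\gamma c_\theta a,\qquad \E a\le\frac1n .
\]
In particular, the primary offer is rejected with probability at most $2\,\E b\le e^{-\gamma}$.

We bound $\Delta(X)=e^{\Phi(A+X)-\Phi(A)}-1$ in two ways. If $b\le\frac12$, we use $H+X$ as a candidate in the minimum defining $\Phi(A+X)$. Lemma~\ref{lem:step} and the assumption $\alpha\le1$ give
\[
\Delta(X)\le(1-b)^{-\alpha}-1\le\frac{\alpha b}{1-b}=\frac{\gamma c_\theta a}{1-b}.
\]
If $b>\frac12$, we use $H$ as the candidate. By \eqref{eq:GT} and \eqref{eq:chord},
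\[
\Delta(X)\le\tr(\rho e^{\gamma X})-1\le e^\gamma a .
\]
We now add the contributions of an accepted primary offer and of a secondary offer. The expected value of $\Delta$ at the selected sample is at most
\[
\gamma c_\theta\,\E[a;\,b\le\tfrac12]+e^{-\gamma}\Big(2\gamma c_\theta\,\E[a;\,b\le\tfrac12]+e^\gamma\,\E[a;\,b>\tfrac12]\Big)\le\frac{\gamma c_\theta(1+2e^{-\gamma})}{n},
\]
where we used $\gamma c_\theta\ge1$. By Ville's inequality, with probability at least $1-1/n$,
\[
\Phi(A_k)\le\Phi(0)+\log n+\frac kn\,\gamma c_\theta(1+2e^{-\gamma})\qquad\text{for all }k.
\]
Dividing by $\gamma$ and using \eqref{eq:Phi0}, we obtain \eqref{eq:barrier}.
\end{proof}

The three cases below prove the upper bound in Theorem~\ref{thm:thin}. In the first two we have $\theta\le\gamma$ and $1\le\gamma=o(\log n)$. Hence $\alpha\le1$, and the first term of \eqref{eq:barrier} is at most $C\gamma/\theta$.

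\subsection{Case 1: $1\le t\le\sqrt{\log n}$}

Write $\Lambda=\log(e\sqrt{\log n}/t)\ge1$, and take $\theta=\Lambda/2$ and $\gamma=\sqrt{\Lambda\log n}$. Then $\gamma/\theta=2\Gamma$ and $(\log n)/\gamma=\Gamma$. The last term of \eqref{eq:barrier} is at most
\[
2te^\theta=2e\sqrt{\log n}\;e^{-\Lambda/2}\le2e\,\Gamma .
\]

\subsection{Case 2: $\sqrt{\log n}\le t\le t_*$}

Take $\theta=(t^{-2}\log n)^{1/3}\le1$ and $\gamma=(t^{-1}\log^2n)^{1/3}\ge\log\log n$. Then $\gamma/\theta=(\log n)/\gamma=t\theta=\Gamma$. The last term of \eqref{eq:barrier} is at most $t\theta+4t/\log n\le5\Gamma$, since $t\le\log^2n$.

\subsection{Case 3: $t_*\le t\le n$}

Take $\theta=t^{-1/2}$ and $\gamma=\frac12\log t$. Then $\alpha\le2\sqrt t\,(\log t)/n\le1$ and $(e^\theta-1)e^\gamma\le2$. The first and last terms of \eqref{eq:barrier} are at most $C\sqrt t$. The middle term is at most $4\Gamma$, since $\log t\ge\log\log n$.

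\section{Maximum load: lower bounds}\label{sec:lower}

The strategies in this section are allowed to know the law.

\subsection{The uniform law on the sphere}

\begin{prop}\label{prop:sphere}
Let $v$ be uniform on the unit sphere, let $d\ge2$, and let $m\ge n$ with $n$ large in terms of $d$. Put $s=\min\{m,\lfloor n^2/(2\cdot10^4\log d)\rfloor\}$. Every $d$-choice strategy $f$ satisfies
\[
\P\Big(\maxload^f(m)\le\tfrac1{48}\sqrt{s/n}\Big)\le e^{-n^2/(2\cdot10^4)}.
\]
\end{prop}

\begin{proof}
Condition on the first $m-s$ rounds, and let $G=A_{m-s}-\frac{m-s}nI$. Fix one of the $d^s$ ways of naming an offer in each of the remaining rounds. The named vectors $v_1,\dots,v_s$ are independent and uniform. Set $Z_i=v_iv_i^{\mathsf T}-I/n$, $W=\sum_iZ_i$ and $F=\|G+W\|_1$, where $\|\cdot\|_1$ is the trace norm. As $G+W$ has trace zero, $\lmax(G+W)\ge F/(2n)$.

We have $\E Z_i^2=\frac1n(1-\frac1n)I$ and $\tr Z_i^4\le1$, and also $\tr(Z_1Z_2Z_1Z_2)\le\tr(Z_1^2Z_2^2)$. Since $s\ge n$,
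\[
\E\tr W^2\ge\frac s2,\qquad\E\tr W^4\le s+\frac{3s^2}n\le\frac{4s^2}n .
\]
Let $W'$ be an independent copy of $W$. The triangle inequality and the inequalities of Jensen and H\"older give
\[
2\,\E F\ge\E\|W-W'\|_1\ge\E\|W\|_1\ge\frac{(\E\tr W^2)^{3/2}}{(\E\tr W^4)^{1/2}}\ge\frac{\sqrt{sn}}6 .
\]
Since $\|vv^{\mathsf T}-ww^{\mathsf T}\|_1\le2|v-w|$ for unit vectors, $F$ is a $2\sqrt s$-Lipschitz function of $(v_1,\dots,v_s)$. On a product of unit spheres of $\R^n$, a $K$-Lipschitz function falls $x$ below its mean with probability at most $e^{-(n-1)x^2/(2K^2)}$; this follows from the logarithmic Sobolev inequality \cite[Chapter 5]{Led}. Therefore
\[
\P\big(F\le\sqrt{sn}/24\big)\le e^{-n(n-1)/4608}\le e^{-n^2/10^4}.
\]
A union bound over the $d^s\le e^{n^2/(2\cdot10^4)}$ possibilities completes the proof.
\end{proof}

This proves the lower bound in Theorem~\ref{thm:long}, and the one in Theorem~\ref{thm:choice} when $\sqrt t\ge\log\log n$. When $\sqrt t<\log\log n$ we use balls and bins instead. By \cite{ABKU}, every on-line $d$-choice strategy then has $\maxload^f(n)\ge\frac{\log\log n}{\log d}-O(1)$ with high probability.

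\begin{rmk}\label{rmk:rank}
Let $X$ be the diagonal indicator matrix of a uniform $r$-subset of $[n]$. Suppose that $r\le n/2$ is large in terms of $d$, and that $\log r\le t\le\sqrt r$. For a fixed way of naming one offer per round, the diagonal entries of the sum are negatively associated $\mathrm{Bin}(m,r/n)$ variables \cite{JP}. For small $c$, each exceeds $t+c\sqrt{t\log r}$ with probability at least $r^{-1/4}$. So none of them does with probability at most $\exp(-nr^{-1/4})$. Since $d^m\le\exp(nr^{-1/2}\log d)$, every strategy has $\maxload^f(m)\ge c\sqrt{t\log r}$ with high probability.
\end{rmk}

\subsection{A law with no single-time advantage}

Split $[n]$ into sets $S_1,S_2$ of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Let $v=e_i$ with probability $1/n$ for each $i\in S_1$, and with probability $1/(tn)$ for each $i\in S_2$. With the remaining probability $(1-1/t)|S_2|/n$, let $v$ be \emph{flat}: it vanishes on $S_1$, and has independent uniform entries $\pm|S_2|^{-1/2}$ on $S_2$. This is an isotropic law of unit vectors. A coordinate in $S_2$ receives almost all of its load from flat vectors, so it cannot be relieved separately from the others.

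\begin{prop}\label{prop:mixed}
Let $1\le t\le\log^2n$. Under this law, every two-thinning strategy $f$ has $\maxload^f(m)>c\,\Gamma$ with high probability.
\end{prop}

\begin{proof}
The definition of $\Gamma$ gives $\Gamma\to\infty$, and
\begin{equation}\label{eq:Gamma}
\Gamma\le\frac{\log n}{\log\log n},\qquad\Gamma^2\log(1+\Gamma/t)\le\log n .
\end{equation}
Set $\ell=c_0\Gamma$, where $c_0\le1/2$ is a small constant, and let
\[
h=\lceil3\ell\rceil,\qquad q=\P\big(\mathrm{Bin}(m,1/n)>t+\ell\big),\qquad s=\lfloor nq/5\rfloor .
\]
As in \cite{FGL}, we may draw the secondary offers from a pool of $m$ independent samples, the $j$-th of which is used at the $j$-th rejection. Consider the following events.
\begin{enumerate}
\item At most $3|S_2|$ of the primary offers and pool elements are of the form $e_i$ with $i\in S_2$.
\item For at least $s$ indices $i\in S_1$, the vector $e_i$ is a primary offer more than $t+\ell$ times.
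\item For some $i\in S_2$, the vector $e_i$ occurs at least $h$ times among the first $s$ pool elements.
\end{enumerate}

Suppose that all three occur and that $\maxload^f(m)\le\ell$. Then every diagonal entry of $A_m$ is at most $t+\ell$. By the second event there were at least $s$ rejections, so the first $s$ pool elements were selected. At most $|S_1|(t+\ell)$ selected vectors are supported on $S_1$. By the first event, the number of selected flat vectors is therefore at least
\[
tn-|S_1|(t+\ell)-3|S_2|\ge|S_2|(t-\ell-3).
\]
Each of them adds $1/|S_2|$ to every diagonal entry in $S_2$. By the third event, some diagonal entry is at least $t-\ell-3+h>t+\ell$. This is a contradiction.

It remains to show that the three events hold with high probability. The count in the first is binomial with mean $2|S_2|$, so Chebyshev's inequality applies. For $j=\lfloor t+\ell\rfloor+1\le2\log^2n$ we have $q\ge(1-o(1))e^{-t}t^j/j!$. By Stirling's formula,
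\[
\log\frac1q\le(j-t)\log\frac jt+C\log\log n\le\Gamma\log(1+\Gamma/t)+C\log\log n .
\]
Since $h\le4c_0\Gamma$, inequality \eqref{eq:Gamma} shows that, for small enough $c_0$,
\[
h\log\frac{6ht}q\le Cc_0\log n\le\tfrac12\log n .
\]
In particular $q=n^{-o(1)}$ and $s\ge nq/6\ge h$. It follows that
\[
\P\Big(\mathrm{Bin}\big(s,\tfrac1{tn}\big)\ge h\Big)\ge\frac12\Big(\frac{s}{htn}\Big)^h\ge\frac12\Big(\frac q{6ht}\Big)^h\ge\frac1{2\sqrt n}.
\]
The events that different cells of a multinomial vector exceed a threshold are pairwise negatively correlated. Hence, in each of the last two events, the number of qualifying indices has variance at most its mean. The means are $|S_1|q\ge2s$ and at least $\sqrt n/4$, and both tend to infinity. Chebyshev's inequality completes the proof.
\end{proof}

If $\Gamma\ge\sqrt t$, then $t\le\log^2n$, and Proposition~\ref{prop:mixed} gives the lower bound in Theorem~\ref{thm:thin}. If $\Gamma<\sqrt t$, it follows from Proposition~\ref{prop:sphere} with $d=2$.

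\section{Long-term spectral discrepancy}\label{sec:long}

We prove the upper bound in Theorem~\ref{thm:long}, using the $L$-feedback strategy with $L=256\log m$. Let $Z=X-\E X$, and let $\Sigma$ be its covariance operator, $\Sigma y=\E[\ip yZZ]$. The difference of two positive semidefinite matrices of trace at most $1$ has Frobenius norm at most $\sqrt2$. In particular $\|Z\|_F\le\sqrt2$, and the operator $T=\Id-\Sigma/L$ satisfies $0\preceq T\preceq\Id$.

Let $X_k$ be the sample selected in round $k$, and let $\xi_k$ be $X_k$ minus its conditional mean, so that $\|\xi_k\|_F\le\sqrt2$. The conditional law of $X_k$ has density at most $2$ with respect to $\mu$. Hence the conditional covariance of $\xi_k$ is at most $2\Sigma$. Since $\E Z=0$, the conditional mean of $X_k-\E X$ is
\[
-\int\varphi\big(\ip{G_{k-1}}Z/L\big)\,Z\,d\mu=-\frac{\Sigma G_{k-1}}L+\varepsilon_k,
\]
where the error $\varepsilon_k$, caused by the truncation $\varphi$, satisfies
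\begin{equation}\label{eq:eps}
\|\varepsilon_k\|_F\le\frac{\sqrt2}L\int\big(|\ip{G_{k-1}}Z|-L/2\big)_+\,d\mu .
\end{equation}
Thus $G_k=TG_{k-1}+\xi_k+\varepsilon_k$. Setting $U_k=\sum_{j\le k}T^{k-j}\xi_j$, we obtain
\begin{equation}\label{eq:GU}
\|G_k-U_k\|_F\le\sum_{j\le k}\|\varepsilon_j\|_F .
\end{equation}
For fixed $k$, the summands of $U_k$ are martingale differences of Frobenius norm at most $\sqrt2$. Their conditional covariances are at most $K_j=2T^{2(k-j)}\Sigma$. Summing a geometric series on each eigenspace of $\Sigma$ gives
\begin{equation}\label{eq:cov}
\sum_{j\le k}K_j\preceq2L\,\Id,\qquad\sum_{j\le k}K_j\preceq2k\,\Sigma .
\end{equation}

\begin{lem}\label{lem:trunc}
With probability at least $1-40m^{-3}$, we have $\|G_k-U_k\|_F\le1$ for all $k\le m$.
\end{lem}

\begin{proof}
Fix $y$ with $\|y\|_F\le\sqrt2$. The martingale differences that make up $\ip{U_k}y$ are bounded by $2$, and their conditional variances sum to at most $4L$. Using $e^x\le1+x+x^2$ for $|x|\le1$, we get $\E e^{\pm\ip{U_k}y/16}\le e^{L/64}$. Define
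\[
\zeta_k=\int\big(|\ip{U_{k-1}}Z|+2-L/2\big)_+\,d\mu .
\]
Since $x_+\le16e^{x/16}$, we have $\E\zeta_k\le32e^{1/8}e^{-L/64}\le40m^{-4}$. Hence $\sum_{k\le m}\zeta_k\le1$ with probability at least $1-40m^{-3}$.

If $\|G_{k-1}-U_{k-1}\|_F\le1$, then \eqref{eq:eps} gives $\|\varepsilon_k\|_F\le\zeta_k$. On the above event, the lemma follows from \eqref{eq:GU} by induction on $k$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:long}]
Fix $k\le m$, and let $W$ be centered Gaussian with covariance $2\sum_{j\le k}K_j$. By \eqref{eq:cov}, this covariance is at most $4L\,\Id$, and
\[
\E W^2\preceq4k\,\E Z^2\preceq4k\,\E X\preceq4tI .
\]
By \eqref{eq:BBvH}, $\E\|W\|\le C(\sqrt t+\sqrt L\log^{3/2}n)$. We may also add an independent centered Gaussian matrix to $W$ so that the covariance becomes $4L\,\Id$. The sum is a multiple of a matrix from the Gaussian orthogonal ensemble, so Jensen's inequality gives $\E\|W\|\le C\sqrt{nL}$.

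The function $\lmax$ is $1$-Lipschitz in the Frobenius norm. Lemma~\ref{lem:compare} and Gaussian concentration therefore yield
\[
\E\tr e^{\pm U_k}\le\E\tr e^W\le n\exp\big(\E\|W\|+2L\big).
\]
By Markov's inequality, $\|U_k\|\le\E\|W\|+2L+4\log m$ with probability at least $1-2nm^{-4}$. We take a union bound over $k$ and apply Lemma~\ref{lem:trunc}. With probability at least $1-1/n$,
\[
\max_{k\le m}\|G_k\|\le C\min\Big\{\sqrt t+\sqrt{\log m}\,\log^{3/2}n,\ \sqrt{n\log m}\Big\}+C\log m .
\]
Finally, $\sqrt{\log m}\,\log^{3/2}n+\log m$ is at most $C\log^2n$ when $t\le n$, and at most $C\log^2t\le C\sqrt t$ when $t>n$. This gives the stated bound.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AW} R. Ahlswede and A. Winter. Strong converse for identification via quantum channels. \emph{IEEE Trans. Inform. Theory} 48 (2002).

\bibitem{AT} D. J. Altschuler and K. Tikhomirov. The threshold for online balancing of i.i.d. binary vectors. arXiv:2609.14975.

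\bibitem{ALS} R. Alweiss, Y. P. Liu and M. Sawhney. Discrepancy minimization via a self-balancing walk. \emph{STOC} 2021.

\bibitem{Ara} H. Araki. On an inequality of Lieb and Thirring. \emph{Lett. Math. Phys.} 19 (1990).

\bibitem{ABKU} Y. Azar, A. Z. Broder, A. R. Karlin and E. Upfal. Balanced allocations. \emph{SIAM J. Comput.} 29 (1999).

\bibitem{BBvH} A. S. Bandeira, M. T. Boedihardjo and R. van Handel. Matrix concentration inequalities and free probability. \emph{Invent. Math.} 234 (2023).

\bibitem{BJM} N. Bansal, H. Jiang and R. Meka. Resolving matrix Spencer conjecture up to poly-logarithmic rank. \emph{STOC} 2023.

\bibitem{BPSS} N. Bansal, M. Prabhu, S. Singla and S. M. Sundaram. Online graph balancing and the power of two choices. arXiv:2604.04159.

\bibitem{BSS} J. Batson, D. A. Spielman and N. Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.} 41 (2012).

\bibitem{BCSV} P. Berenbrink, A. Czumaj, A. Steger and B. V\"ocking. Balanced allocations: the heavily loaded case. \emph{SIAM J. Comput.} 35 (2006).

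\bibitem{CD} A. Chkifa and M. Dolbeault. Randomized least-squares with minimal oversampling and interpolation in general spaces. arXiv:2306.07435.

\bibitem{DFGR} R. Dwivedi, O. N. Feldheim, O. Gurel-Gurevich and A. Ramdas. The power of online thinning in reducing discrepancy. \emph{Probab. Theory Related Fields} 174 (2019).

\bibitem{EJJ} E. Ezeunala, A. V. Jha and H. Jiang. Quasi-Monte Carlo beyond Hardy--Krause II: $(1+\varepsilon)n$ samples suffice. arXiv:2609.10921.

\bibitem{EJ} E. Ezeunala and H. Jiang. Kadison--Singer in deterministic polynomial time. arXiv:2609.17266.

\bibitem{FG} O. N. Feldheim and O. Gurel-Gurevich. The power of thinning in balanced allocation. \emph{Electron. Commun. Probab.} 26 (2021).

\bibitem{FGL} O. N. Feldheim, O. Gurel-Gurevich and J. Li. Long-term balanced allocation via thinning. arXiv:2110.05009.

\bibitem{JP} K. Joag-Dev and F. Proschan. Negative association of random variables with applications. \emph{Ann. Statist.} 11 (1983).

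\bibitem{Kat} T. Kathuria. A walk from free probability to matrix discrepancy III: higher rank Kadison--Singer and spectrally thin trees. arXiv:2609.21279.

\bibitem{KL} E. C. K{\i}z{\i}lda\u{g} and S. Li. Stable and online algorithms for random matrix discrepancy. arXiv:2610.01591.

\bibitem{KW} D. Kunisky and P. Zhang. Average-case matrix discrepancy: asymptotics and online algorithms. Preprint, 2023.

\bibitem{Led} M. Ledoux. \emph{The Concentration of Measure Phenomenon}. American Mathematical Society, 2001.

\bibitem{LeeSun} Y. T. Lee and H. Sun. Constructing linear-sized spectral sparsification in almost-linear time. arXiv:1508.03261.

\bibitem{LS} D. Los and T. Sauerwald. Balanced allocations with incomplete information: the power of two queries. \emph{ITCS} 2022.

\bibitem{MSS} A. W. Marcus, D. A. Spielman and N. Srivastava. Interlacing families II: mixed characteristic polynomials and the Kadison--Singer problem. \emph{Ann. of Math.} 182 (2015).

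\bibitem{MLW} M. Minervini, N. Liu and M. M. Wilde. Bose--Einstein thermal operators for semidefinite optimization. arXiv:2605.27228.

\bibitem{Rud} M. Rudelson. Random vectors in the isotropic position. \emph{J. Funct. Anal.} 164 (1999).

\bibitem{SV} N. Srivastava and R. Vershynin. Covariance estimation for distributions with $2+\varepsilon$ moments. \emph{Ann. Probab.} 41 (2013).

\bibitem{Sta} H. R. Stahl. Proof of the BMV conjecture. \emph{Acta Math.} 211 (2013).

\bibitem{Tro12} J. A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12 (2012).

\bibitem{Tro26} J. A. Tropp. Comparison theorems for the extreme eigenvalues of a random symmetric matrix. arXiv:2603.04365.

\end{thebibliography}

\end{document}
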